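# Trains of Unruh-De Witt pulses, the Bell-CHSH inequality and the cost of approaching Tsirelson's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two spin 1/2 Unruh-De Witt detectors, located in complementary wedges and prepared in their ground states, are each coupled $N$ times to the vacuum of a real scalar field. No filtering, postselection or communication is allowed. Using Tomita-Takesaki theory, we show that two couplings per detector already violate the Bell-CHSH inequality, and that $N$ couplings bring the correlator within $(N+1)2^{-N/2}$ of $2\sqrt2$. We also prove that no protocol converges faster than exponentially. This follows from a general bound: if Alice's observables are combinations of $M$ Weyl operators, the vacuum correlator stays at least $cM^{-11}$ below $2\sqrt2$, with $c>0$ independent of the test functions and of Bob's observables. The number of couplings needed to come within $\varepsilon$ of Tsirelson's bound is therefore $\Theta(\log(1/\varepsilon))$.

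## I. Introduction

Unruh-De Witt detectors turn questions about field correlations into questions about a pair of qubits. Guedes, Guimaraes, Roditi and Sorella [1] coupled each member of an entangled pair once to a scalar field, and found that the violation of the Bell-CHSH inequality decreases. Here we determine what happens when the coupling is repeated.

Let $\varphi$ be a free real scalar field of positive mass in Minkowski spacetime. Alice and Bob occupy the right and left Rindler wedges. Each holds a qubit with ground state $|g\rangle$ and excited state $|e\rangle$. A *pulse* is a unitary $e^{-i\mu\otimes\varphi(f)}$, where $\mu$ is a Pauli matrix along some axis and $f$ is a real, smooth test function with compact support in the relevant wedge. This covers both interactions of [1]: the $\delta$-coupling, with $\mu=\sigma^x\cos\Omega\tau-\sigma^y\sin\Omega\tau$, and the dephasing coupling, with $\mu=\sigma^z$.

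Alice applies the train

$$
\mathcal U_A=e^{-i\mu_N\otimes\varphi(f_N)}\cdots e^{-i\mu_1\otimes\varphi(f_1)},\tag{1}
$$

and Bob applies a train $\mathcal U_B$ of his own. The initial state is $|g_A\rangle|g_B\rangle|0\rangle$, so the vacuum is the only source of entanglement. Tracing out the field leaves a density matrix $\hat\rho_{AB}$, in which we evaluate

$$
\mathcal C=(A+A')B+(A-A')B'.\tag{2}
$$

The four Bell operators are Hermitian, with norm at most one. We denote by $S_N$ the supremum of $|\langle\mathcal C\rangle|$ over all Bell operators and all trains of at most $N$ pulses per detector.

Several earlier results bear on $S_N$. Single pulses extract no entanglement [2]. Weakly coupled detectors do not violate the inequality in perturbation theory [3], although they can do so after probabilistic local filtering [4,5]. On the other hand, the wedge algebras violate it maximally [6], and unrestricted local unitaries can extract a Bell pair to any accuracy [7].

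The closest explicit result is that of Caribé, Guimaraes, Roditi and Sorella [8], who construct finite Weyl polynomials with vacuum correlators tending to $2\sqrt2$. These are observables of the field, and no detector is constructed. That the value $2\sqrt2$ is not attained is known qualitatively [8,9]. See [10] for a review, including corrections to the earlier literature. None of these works determines how many pulses a given violation costs.

Our results, and the plan of the paper, are as follows.

- Section II expresses the detector observables as Weyl polynomials and recalls why $S_1=2$. Section III constructs the test functions from modular theory.

- Section IV gives an explicit train, whose final state is evaluated in closed form. It yields
$$
S_2\ge\frac{3}{\sqrt2}>2,\qquad S_N\ge2\sqrt2-(N+1)2^{-N/2}.\tag{3}
$$
The threshold for a violation is thus exactly two pulses per detector.

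- Section V proves a bound that does not refer to detectors. Let $A,A'$ be Hermitian contractions in the span of $M$ Weyl operators of the right wedge. Let $B,B'$ be any Hermitian contractions commuting with the algebra of that wedge. Then
$$
|\langle0|\mathcal C|0\rangle|\le2\sqrt2-10^{-41}M^{-11}.\tag{4}
$$
The constant and the exponent have not been optimized.

- A train of $N$ pulses has $M\le3^N$. We therefore obtain the main result: for every $N\geq 1$,
$$
\boxed{\;10^{-41}\,3^{-11N}\;\le\;2\sqrt2-S_N\;\le\;(N+1)\,2^{-N/2}.\;}\tag{5}
$$

## II. Evaluation of the qubit density matrix for a train of pulses

Write $W_f=e^{i\varphi(f)}$. With the one-particle inner product linear in its second entry,

$$
[\varphi(f),\varphi(g)]=2i\,{\rm Im}\langle f|g\rangle,\qquad \langle0|W_f|0\rangle=e^{-\|f\|^2/2}.\tag{6}
$$

To a matrix $a$ on Alice's qubit we associate the field operator $\hat a=\langle g|\mathcal U_A^\dagger a\,\mathcal U_A|g\rangle$, and similarly for Bob. The two trains commute, so

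$$
{\rm Tr}(\hat\rho_{AB}\,a\otimes b)=\langle0|\hat a\,\hat b|0\rangle.\tag{7}
$$

If $a$ is a Hermitian contraction, so is $\hat a$.

Each pulse equals $\frac12(1+\mu)\otimes W_{-f}+\frac12(1-\mu)\otimes W_f$. Hence every $\hat a$ lies in the span of the operators

$$
W_{m_1f_1+\dots+m_Nf_N},\qquad m_k\in\{-2,0,2\}.\tag{8}
$$

There are at most $3^N$ of them, which is why (4) implies the left inequality in (5).

If Alice uses one pulse, $\hat A$ and $\hat A'$ are functions of the same field $\varphi(f_1)$, and therefore commute. Consequently

$$
|\langle\mathcal C\rangle|\le\big\langle|\hat A+\hat A'|+|\hat A-\hat A'|\big\rangle\le2.
$$

The value 2 is reached without any interaction. Thus $S_1=2$, in agreement with [2].

## III. Tomita-Takesaki theory and the choice of the test functions

We use the following standard facts [11,12]. Let $\mathcal M$ be the one-particle closure of the real test functions of the right wedge. It is the fixed-point space of $s=j\delta^{1/2}$, where $j$ is an antiunitary involution and $j\delta j=\delta^{-1}$. Its symplectic complement $\mathcal M'=j\mathcal M$ is the fixed-point space of $s^\dagger$, and is the subspace of the left wedge. The modular conjugation obeys $J\varphi(f)J=\varphi(jf)$. Finally, $\log\delta$ is proportional to the boost generator. Its spectrum is the real line and it has no eigenvectors.

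The map $f\mapsto W_f$ is strongly continuous. We may therefore use arbitrary vectors of $\mathcal M$ and $\mathcal M'$ in the pulses without changing $S_N$. Any strict violation obtained in this way persists for compactly supported test functions.

As in [1,6], choose a unit vector $\chi$ in the spectral subspace of $\delta$ for $[\lambda^2,1)$, with $0<\lambda<1$. Write $\langle\cdot\rangle_\chi$ for expectation values in $\chi$. For $z\in\mathbb C$, define

$$
f_z=\eta\,(z\chi+\bar z\,j\delta^{1/2}\chi)\in\mathcal M,\qquad \eta^{-2}=2\langle1-\delta\rangle_\chi .\tag{9}
$$

Since $j$ exchanges the spectral subspaces $\delta<1$ and $\delta>1$,

$$
\langle f_z|f_w\rangle=\eta^2\big(\bar zw+z\bar w\langle\delta\rangle_\chi\big),\qquad
\langle f_z|jf_w\rangle=2\eta^2\langle\delta^{1/2}\rangle_\chi\,{\rm Re}(\bar zw).
$$

It follows that

$$
Q=\frac{\sqrt\pi}{2}\,\varphi(f_1),\qquad P=\frac{2}{\sqrt\pi}\,\varphi(f_i)\tag{10}
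$$

satisfy $[Q,P]=i$. It also follows that

$$
\langle0|W_{f_z}\,JW_{f_w}J|0\rangle
=e^{-\frac12\|f_z-jf_w\|^2}
=e^{-\frac18\left(c_+|z-w|^2+c_-|z+w|^2\right)},\tag{11}
$$

where

$$
c_\pm=\frac{\langle(1\pm\delta^{1/2})^2\rangle_\chi}{\langle1-\delta\rangle_\chi},\qquad
c_+\ge\frac{1+\lambda}{1-\lambda},\qquad 0<c_-\le\frac{1-\lambda}{1+\lambda}.\tag{12}
$$

As $\lambda\to1$, expression (11) tends to 1 for $z=w$ and to 0 otherwise.

The field will also serve as a memory. Take $\lambda^2>1/2$, and repeat the construction (9) with $n$ vectors belonging to disjoint spectral windows inside $[1/4,1/2]$. For $\xi>0$, set

$$
X_k=\xi\,\varphi(f_1^{(k)}),\qquad \Pi_k=\xi^{-1}\varphi(f_i^{(k)}),\qquad k=1,\dots,n.\tag{13}
$$

These canonical pairs, which we call *pointers*, commute with one another and with $Q,P$. The vacuum expectation factorizes over the different pairs, each taken together with its image under $J$.

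Consider a monomial $Y=e^{ixX_k}e^{im\Pi_k}$ with $m$ an integer, and a second one $Y'$ with parameters $x',m'$. Apply (11) with $z=\xi x+im/\xi$ and $w=\xi x'+im'/\xi$. Since both $c_\pm$ are positive,

$$
\lim_{\xi\to0}\langle0|Y\,JY'J|0\rangle=\delta_{m,0}\,\delta_{m',0}.\tag{14}
$$

This is the expectation value for two independent registers $\ell^2(\mathbb Z)$, each prepared at position 0, on which $X_k$ is the position and $e^{-i\Pi_k}$ is the unit shift.

In the next section, the operators $\hat a$ are finite sums of products of such monomials with Weyl operators of $Q,P$. Their coefficients do not depend on $\xi$. We may therefore compute the limit $\xi\to0$ by treating each pointer as such a register.

## IV. Analysis of the Bell-CHSH inequality

### A. The train

Fix $n\ge0$ and put $L=2^{n+1}$. Alice applies the $N=2n+2$ pulses

$$
\mathcal U_A=R_0R_1\cdots R_n,\qquad R_k=e^{-i\sigma^x\Pi_k}\,e^{i\sigma^y\Theta_k},\tag{15}
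$$

where $\Pi_0=-\pi P/4$, $X_{n+1}=0$, and

$$
\Theta_k=\theta_k-\frac\pi4X_{k+1},\qquad
\theta_k=2^k\Big(Q+\frac\pi4\sum_{l=k+1}^n2^{-l}X_l\Big).\tag{16}
$$

Every exponent is linear in the field. All the pulses are $\delta$-couplings, with $\Omega\tau$ equal to $\pi/2$ or $0$ modulo $2\pi$.

Bob's train is obtained by conjugating (15) with $J$ on the field and with complex conjugation in the basis $|g\rangle,|e\rangle$. It is again a train of $N$ pulses. For a real matrix $a$, his effective operator is $J\hat aJ$.

The alternation of two orthogonal axes at dyadic scales follows Hastrup et al. [13], who transfer an oscillator state to many qubits. The corrections in (16) are those of the semiclassical Fourier transform [14], and the extracted qubit is a modular variable, as in [15]. Here a single qubit is reused, and its earlier readings are stored in the field.

### B. Evaluation of the evolution

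Let $|\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$ be the eigenstates of $\sigma^x$. In this section, $s$ denotes a sign. We have

$$
e^{i\theta\sigma^y}|g\rangle=\sum_{s=\pm1}s\cos\Big(\theta-\frac{\pi s}4\Big)|s\rangle,\qquad
e^{-i\pi s\sigma^y/4}|s\rangle=s|g\rangle.\tag{17}
$$

We work in the representation in which $Q$ is diagonal. The rounds are performed in the order $k=n,\dots,0$.

In round $k$, the rotation through $\theta_k$ produces $|s_k\rangle$ with amplitude $s_k\cos u_k$, where $u_k=\theta_k-\pi s_k/4$. For $k\ge1$, the second pulse moves the pointer to $X_k=s_k$. The term $-\pi X_k/4$ of the next round then sends $|s_k\rangle$ to $s_k|g\rangle$. Just before the last pulse, the amplitude of the string $(s_0,\dots,s_n)$ is therefore $s_0\prod_{k=0}^n\cos u_k$.

Equation (16) gives $2\theta_{k-1}=\theta_k+\pi s_k/4$, so that

$$
u_k=2u_{k-1}+\frac\pi2(s_{k-1}-s_k).
$$

By induction, $u_k\equiv2^ku_0$ modulo $\pi$, and $\cos u_k=s_{k-1}s_k\cos(2^ku_0)$ for $k\ge1$. The amplitude thus equals $s_nG(u_0)$, where

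$$
G(u)=\prod_{k=0}^n\cos(2^ku)=\frac{\sin Lu}{L\sin u},\qquad
u_0=Q+t_{\mathbf s}-\frac{\pi s_0}4,\qquad t_{\mathbf s}=\frac\pi4\sum_{k=1}^n2^{-k}s_k,
$$

and $\mathbf s=(s_1,\dots,s_n)$.

The last pulse acts as $e^{i\pi s_0P/4}$ and removes $s_0$ from the argument of $G$. The whole train acts on the mode $(Q,P)$ as the isometry

$$
V=\sum_{s_0,\mathbf s}s_n\,|s_0\rangle\otimes|\mathbf s\rangle\otimes G(Q+t_{\mathbf s})\,e^{i\pi s_0P/4}.\tag{18}
$$

The effective operator of $|s\rangle\langle s'|$ is consequently

$$
e^{-i\pi sP/4}\,p(Q)\,e^{i\pi s'P/4},\qquad p(Q)=\sum_{\mathbf s}G(Q+t_{\mathbf s})^2.\tag{19}
$$

For $n=0$ there is an additional factor $ss'$. It cancels between Alice and Bob in every nonzero correlation used below.

The function $G^2$ is a Fejér kernel, and the sum over $\mathbf s$ factorizes:

$$
G(u)^2=\frac1L\sum_{|l|<L}\Big(1-\frac{|l|}L\Big)e^{2ilu},\qquad
\sum_{\mathbf s}e^{2ilt_{\mathbf s}}=\prod_{k=1}^n2\cos\frac{\pi l}{2^{k+1}}.
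$$

Hence $p(Q)=\sum_{|l|<L}p_le^{2ilQ}$, with

$$
p_0=\frac12,\qquad p_l=\Big(1-\frac{|l|}L\Big)\frac{\sin(\pi l/2)}{L\sin(\pi l/L)}\quad(l\ne0).\tag{20}
$$

### C. The correlator

Choose

$$
A=\sigma^z,\qquad A'=\sigma^y,\qquad B=\frac{\sigma^z-\sigma^y}{\sqrt2},\qquad B'=\frac{\sigma^z+\sigma^y}{\sqrt2}.
$$

With $F=|+\rangle\langle-|$, this gives $\mathcal C=2\sqrt2\,(F\otimes F+F^\dagger\otimes F^\dagger)$. By (19) and (10),

$$
\hat F=\sum_lp_l\,e^{i(2lQ-\pi P/2)}=\sum_lp_l\,W_{f_{z_l}},\qquad z_l=\sqrt\pi\,(l-i).
$$

Equation (11) now yields, in the limit $\xi\to0$,

$$
\langle\mathcal C\rangle=4\sqrt2\,e^{-\pi c_-/2}\sum_{l,l'}p_lp_{l'}\,
e^{-\frac\pi8\left[c_+(l-l')^2+c_-(l+l')^2\right]}.\tag{21}
$$

**Two pulses.** For $n=0$ there are no pointers, so no limit is involved. Here $p_{\pm1}=1/4$, and

$$
\langle\mathcal C\rangle=\sqrt2\,e^{-\pi c_-/2}\Big[1+\tfrac12e^{-\pi c_-/2}+2e^{-\pi(c_++c_-)/8}+\tfrac12e^{-\pi c_+/2}\Big].\tag{22}
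$$

If $\lambda\ge0.95$, then $c_-\le1/39$ and $e^{-\pi c_-/2}>0.96$. The first two terms alone give $\langle\mathcal C\rangle>2.009$. As $\lambda\to1$, the correlator tends to $3/\sqrt2\simeq2.121$. This proves the first part of (3).

**Any number of pulses.** As $\lambda\to1$, expression (21) tends to $4\sqrt2\sum_lp_l^2$. Let $\sum'$ run over $x=l/L$ with $l$ odd and $0<l<L$. The identity $\sum_{l=1}^{L-1}\sin^{-2}(\pi l/L)=(L^2-1)/3$, used for $L$ and for $L/2$, gives $\sum'\sin^{-2}\pi x=L^2/4$. Symmetrizing under $x\to1-x$, we find

$$
\sum_lp_l^2=\frac14+\frac1{L^2}{\sum}'\,\frac{1-2x(1-x)}{\sin^2\pi x}=\frac{1-\epsilon_n}2,
\qquad
\epsilon_n=\frac4{L^2}{\sum}'\,\frac{x(1-x)}{\sin^2\pi x}.\tag{23}
$$

Therefore

$$
\langle\mathcal C\rangle\longrightarrow2\sqrt2\,(1-\epsilon_n).\tag{24}
$$

The same limit, applied to all the operators (19), gives the full density matrix:

$$
\hat\rho_{AB}\longrightarrow(1-\epsilon_n)|\Phi\rangle\langle\Phi|
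+\frac{\epsilon_n}2\big(|{+-}\rangle\langle{+-}|+|{-+}\rangle\langle{-+}|\big),
\qquad|\Phi\rangle=\frac{|gg\rangle+|ee\rangle}{\sqrt2}.\tag{25}
$$

Thus $\epsilon_n$ is the infidelity of the extracted Bell pair.

To bound it, use $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$. Each dyadic block of odd integers beyond $l=1$ contributes at most $1/2$ to $\sum1/l$, so

$$
\epsilon_n\le\frac8{\pi^2L}\sum_{\substack{0<l<L\\ l\ {\rm odd}}}\frac1l\le\frac{4(n+2)}{\pi^2L}.
$$

For even $N=2n+2$, this gives

$$
2\sqrt2-S_N\le\frac{4\sqrt2}{\pi^2}(N+2)\,2^{-N/2}.\tag{26}
$$

For odd $N\geq3$, use $S_N\ge S_{N-1}$, which gives the bound $(8/\pi^2)(N+1)2^{-N/2}$. Both bounds are below $(N+1)2^{-N/2}$, and the case $N=1$ follows from $S_1=2$. This completes the proof of (3).

## V. The distance from Tsirelson's bound for arbitrary Weyl polynomials

We now prove (4). The notation of Section IV is not used here.

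Near saturation, Alice's observables provide a path of approximate involutions from some operator $h$ to $-h$. We will compress this path to a space of odd dimension, where no path of invertible Hermitian matrices can join a matrix to its negative.

Changing the signs of $B,B'$ if necessary, suppose that $\langle0|\mathcal C|0\rangle=2\sqrt2-\varepsilon$ with $\varepsilon<10^{-41}M^{-11}$. Define

$$
\gamma^2=\sqrt2\,\varepsilon,\qquad E=10^{-16}M^{-5},\qquad\Lambda=10^5M^2,\qquad\kappa=\frac{\sqrt E}{100}.
$$

The assumption then implies

$$
\sqrt M\,\gamma/E\le10^{-4}.\tag{27}
$$

### A. Reduction to finitely many oscillators

A vector of $\mathcal M\cap\mathcal M'$ is fixed by $\delta=s^\dagger s$, and therefore vanishes. The symplectic form on $\mathcal M$ is thus nondegenerate. By adjoining a partner for each null direction, we can enlarge the real span of Alice's $M$ vectors to a symplectic subspace of $\mathcal M$ of dimension $2d$, with $1\le d\le M$.

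By the Stone-von Neumann theorem, the Hilbert space factorizes. Alice's operators act on $d$ oscillators, and Bob's act on the other factor. The vacuum restricts to a centered Gaussian state of these oscillators, which is faithful by the Reeh-Schlieder theorem. In Williamson's normal form, it reads

$$
\rho=\frac{e^{-K}}{{\rm Tr}\,e^{-K}},\qquad K=\sum_{i=1}^d\beta_i\,a_i^\dagger a_i,\qquad0<\beta_i<\infty.
$$

Write $W(z)=\exp\sum_i(z_ia_i^\dagger-\bar z_ia_i)$ and $n_i=(e^{\beta_i}-1)^{-1}$. Let $\langle Y,Y'\rangle_\rho={\rm Tr}(\rho Y^\dagger Y')$, with norm $\|\cdot\|_\rho$. We call a mode *low* if $\beta_i\le E$, and *high* otherwise.

The Schmidt decomposition gives $\langle0|YB|0\rangle={\rm Tr}(\rho^{1/2}Y\rho^{1/2}\tilde B)$ for some Hermitian contraction $\tilde B$, and likewise for $B'$. We may therefore replace the vacuum by the Hilbert-Schmidt vector $\Omega=\rho^{1/2}$. Alice acts by left multiplication, and $B,B'$ act by right multiplication with $\tilde B,\tilde B'$. The correlator is unchanged.

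### B. Consequences of near saturation

Put $A_\pm=(A\pm A')/\sqrt2$ and

$$
h=h_\theta=A_+\cos\theta+A_-\sin\theta=\sum_{z\in\mathcal Z}h_zW(z).
$$

The set $\mathcal Z$ has at most $M$ elements and does not depend on $\theta$. Moreover $\|h\|\le\sqrt2$. All the estimates below are uniform in $\theta$.

The usual sum-of-squares identity reads

$$
4-\sqrt2\,\mathcal C=(A_+-B)^2+(A_--B')^2+\sum_{T\in\{A,A',B,B'\}}(1-T^2).\tag{28}
$$

Its expectation value is $\gamma^2$. Hence $(A_+-B)\Omega$, $(A_--B')\Omega$ and each $(1-T^2)\Omega$ have norm at most $\gamma$.

Since $A_+^2-1=(A_++B)(A_+-B)+(B^2-1)$, we obtain $\|A_+^2-1\|_\rho\le(2+\sqrt2)\gamma$, and likewise for $A_-$. Also $\{A_+,A_-\}=A^2-A'^2$ has $\rho$-norm at most $2\gamma$. Thus

$$
\|h^2-1\|_\rho\le5\gamma.\tag{29}
$$

Next, $h$ is nearly invariant under $h(t)=e^{itK}he^{-itK}$. For $a,b\ge0$ and complex $x,y$,

$$
|xb-ay|^2+|xa-by|^2=(a-b)^2(|x|^2+|y|^2)+2ab|x-y|^2.
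$$

Apply this to the matrix elements of $A_+$ and $\tilde B$ in an eigenbasis of $\rho$, with $a,b$ the corresponding eigenvalues of $\rho^{1/2}$. Summing gives $\|[A_+,\rho^{1/2}]\|_2^2\le2\|(A_+-B)\Omega\|^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The same holds for $A_-$ and $B'$. By (28), $\|[h,\rho^{1/2}]\|_2\le\sqrt2\gamma$.

For real $x$, $T\ge1$ and $|t|\le T$, one has

$$
|e^{itx}-1|\le T\min(2,|x|)\le4T|1-e^{-x/2}|.
$$

Taking for $x$ the differences of eigenvalues of $K$, and summing over matrix elements, we get

$$
\|h(t)-h\|_\rho\le4T\,\|[h,\rho^{1/2}]\|_2\le6T\gamma.\tag{30}
$$

We also need a bound on the coefficients. Introduce the Gaussian average

$$
\mathcal N_\nu(Y)=\int d\alpha\;g_\nu(\alpha)\,W(\alpha)YW(\alpha)^\dagger,\qquad
g_\nu(\alpha)=\prod_i\frac{e^{-|\alpha_i|^2/\nu_i}}{\pi\nu_i}.
$$

It multiplies $W(z)$ by $e^{-\sum_i\nu_i|z_i|^2}$ and does not increase the operator norm. Applying it to $h^\dagger h$ and letting all $\nu_i\to\infty$ gives $\sum_z|h_z|^2\le\|h\|^2$. Consequently

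$$
\sum_z|h_z|\le\sqrt{2M}.\tag{31}
$$

The same argument shows that distinct Weyl operators are linearly independent, so that $h_{-z}=\bar h_z$.

### C. From the thermal norm to states of low energy

The norm $\|\cdot\|_\rho$ is an average, and an individual state may have arbitrarily small weight in $\rho$. The next estimate does not depend on that weight.

**Lemma.** *Let $Y$ be a combination of at most $m$ operators $W(z)$, and let $\phi$ be a unit vector in the spectral subspace $K\le E$. Then*

$$
\|Y\phi\|\le3\sqrt m\,\|Y\|_\rho.\tag{32}
$$

*Proof.* Put $q=d/(d+1)$. Choose $\nu_i=1+qn_i$ for the low modes and $\nu_i=n_i$ for the high ones. Let $\rho_\phi=\mathcal N_\nu(|\phi\rangle\langle\phi|)$. Then

$$
{\rm Tr}\big(\rho_\phi W(z)^\dagger W(w)\big)=T_{zw}\,\langle W(z)\phi|W(w)\phi\rangle,\qquad T_{zw}=e^{-\sum_i\nu_i|z_i-w_i|^2}.
$$

We have $T_{zw}=|\langle u_z|u_w\rangle|^2$, where $u_z$ is the coherent state with amplitudes $\sqrt{\nu_i}z_i$. An operator $R$ of rank at most $m$ obeys $|{\rm Tr}R|^2\le m\|R\|_2^2$. Hence, for any coefficients $y_z$,

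$$
\sum_{z,w}\bar y_zy_wT_{zw}=\Big\|\sum_zy_z|u_z\rangle\langle u_z|\Big\|_2^2\ge\frac1m\Big|\sum_zy_z\Big|^2.
$$

The matrix with entries $T_{zw}-1/m$ is therefore positive semidefinite, an inequality due to Vybíral [16]. Schur's product theorem gives

$$
\|Y\phi\|^2\le m\,{\rm Tr}(\rho_\phi Y^\dagger Y).
$$

It remains to show that $\rho_\phi\le e^2\rho$. The high modes of $\phi$ are in their ground state, which the average turns into the corresponding factor of $\rho$. We may thus restrict attention to the low modes.

There, $\rho$ is the mixture of coherent states with density $g_n$. Averaging $|\phi\rangle\langle\phi|$ with $g_1$ gives the mixture of coherent states whose density is the normalized Husimi function $H_\phi$. So $\rho_\phi$ is the mixture with density $H_\phi*g_{qn}$. Completing the square yields

$$
g_{qn}(\alpha-\zeta)\le q^{-d}\,g_n(\alpha)\,e^{\sum_ir_i|\zeta_i|^2},\qquad r_i=\frac{d+1}{n_i}\le2(d+1)\beta_i\le\frac12.
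$$

Furthermore, using $(1-r)^{-1}\le e^{2r}$ for $0\le r\le1/2$,

$$
\int d\zeta\,H_\phi(\zeta)\,e^{\sum_ir_i|\zeta_i|^2}
=\Big\langle\phi\Big|\prod_i(1-r_i)^{-a_i^\dagger a_i-1}\Big|\phi\Big\rangle
\le e^{4(d+1)^2E}\le e.
$$

Since $q^{-d}\le e$, we conclude that $H_\phi*g_{qn}\le e^2g_n$. ∎

### D. Removal of the fast terms

Define two seminorms, involving only the low modes:

$$
|z|_+^2=\sum_{\rm low}\beta_i|z_i|^2,\qquad|z|_-^2=\sum_{\rm low}\frac{|z_i|^2}{\beta_i}.
$$

They satisfy $|z|_+\le E|z|_-$. Since $n_i+\frac12\ge1/\beta_i$,

$$
|\langle W(z),W(w)\rangle_\rho|=e^{-\sum_i(n_i+\frac12)|z_i-w_i|^2}\le e^{-|z-w|_-^2}.\tag{33}
$$

The interval $[\Lambda E,2\Lambda E]$ contains an open subinterval of length $\Lambda E/(2M)$ that avoids all the numbers $|z|_+$ with $z\in\mathcal Z$. Call $z$ *slow* if $|z|_+$ lies below this gap, and *fast* if it lies above. This splits $h=h_{\rm s}+h_{\rm f}$ into two Hermitian parts, by a rule independent of $\theta$. We show that $h_{\rm f}$ is small.

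If $z$ is fast and $w$ is slow, then $|z-w|_-\ge\Lambda/(2M)$. The overlap (33) is at most $4M^2/\Lambda^2\le1/\Lambda$. By (31),

$$
|\langle h_{\rm f},h_{\rm s}\rangle_\rho|\le2M/\Lambda.\tag{34}
$$

Now let $z$ be fast and $w$ arbitrary, and put $z_i(t)=e^{-it\beta_i}z_i$. For $t,t'\in[0,1/E]$, the inequality $2|\sin(x/2)|\ge0.95|x|$, valid for $|x|\le1$, gives

$$
|z(t)-z(t')|_-\ge0.95\,|z|_+|t-t'|.
$$

Let $t_0$ minimize $|z(t)-w|_-$ on this interval. The triangle inequality gives $|z(t)-w|_-\ge0.475\,|z|_+|t-t_0|$. Therefore

$$
E\int_0^{1/E}dt\;e^{-|z(t)-w|_-^2}\le\frac{\sqrt\pi\,E}{0.475\,|z|_+}\le\frac4\Lambda.
$$

For the time average $h_{\rm av}=E\int_0^{1/E}h(t)\,dt$, it follows from (31) and (33) that

$$
|\langle h_{\rm f},h_{\rm av}\rangle_\rho|\le8M/\Lambda.\tag{35}
$$

Write $h_{\rm f}=(h-h_{\rm av})+h_{\rm av}-h_{\rm s}$ and take the inner product with $h_{\rm f}$. Equations (30), (34) and (35) give

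$$
\|h_{\rm f}\|_\rho^2\le\frac{6\gamma}E\|h_{\rm f}\|_\rho+\frac{10M}\Lambda,
\qquad\text{hence}\qquad
\|h_{\rm f}\|_\rho\le\frac{6\gamma}E+\frac{10^{-2}}{\sqrt M}.\tag{36}
$$

### E. The parity obstruction

The last step adapts the spectral localizer of Loring and Schulz-Baldes [17]. Adjoin $d$ auxiliary fermionic modes $\psi_i$, with parity operator $\Gamma$, and set

$$
\mathcal D=\sum_i\sqrt{\beta_i}\,(a_i\psi_i^\dagger+a_i^\dagger\psi_i),\qquad
\mathcal D^2=K+\sum_i\beta_i\psi_i^\dagger\psi_i.
$$

The operator $\Gamma$ anticommutes with $\mathcal D$ and commutes with every $W(z)$.

Let $\mathsf P$ be the finite-rank spectral projection $\mathcal D^2\le E$. The kernel of $\mathcal D$ is one-dimensional. On every other eigenspace of $\mathcal D^2$, the operator $\mathcal D$ is a bijection between the two parities. Hence *the rank of $\mathsf P$ is odd*.

On the range of $\mathsf P$ we have $K\le E$, so the Lemma applies. The operators $h^2-1$, $h_{\rm f}$ and $h(t)-h$ contain at most $M^2$, $M$ and $2M$ Weyl operators, respectively. Using (27), (29), (30) and (36), we get, for $0\le t\le4/E$,

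$$
\|(h^2-1)\mathsf P\|\le0.01,\qquad\|h_{\rm f}\mathsf P\|\le0.04,\qquad\|(h(t)-h)\mathsf P\|\le0.011.\tag{37}
$$

The high-mode terms of $\mathcal D$ annihilate the range of $\mathsf P$. The remaining part of $\mathcal D$ satisfies

$$
[\mathcal D_{\rm low},W(z)]=W(z)\sum_{\rm low}\sqrt{\beta_i}\,(z_i\psi_i^\dagger+\bar z_i\psi_i),
$$

and this operator has norm $|z|_+$. Therefore

$$
\|\mathsf P[\mathcal D,h_{\rm s}]\mathsf P\|\le2\Lambda E\sqrt{2M}\le0.3\,\kappa.\tag{38}
$$

On the range of $\mathsf P$, consider the continuous family of Hermitian matrices

$$
\mathcal L_\theta=\mathsf P\big(\mathcal D+\kappa\,\Gamma h_{{\rm s},\theta}\big)\mathsf P,\qquad0\le\theta\le\pi.
$$

Since $h_{{\rm s},\pi}=-h_{{\rm s},0}$, we have $\mathcal L_\pi=-\Gamma\mathcal L_0\Gamma$. The dimension is odd, so $\det\mathcal L_\pi=-\det\mathcal L_0$. By continuity, there are an angle $\theta$ and a unit vector $\Psi$ in the range of $\mathsf P$ with $\mathcal L_\theta\Psi=0$. Thus

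$$
0=\|\mathcal L_\theta\Psi\|^2=\|\mathcal D\Psi\|^2+\kappa^2\|\mathsf Ph_{\rm s}\Psi\|^2+\kappa\langle\Psi|\Gamma[h_{\rm s},\mathcal D]|\Psi\rangle.
$$

By (38), the first two terms sum to at most $0.3\kappa^2$. In particular,

$$
\|\mathsf Ph_{\rm s}\Psi\|\le0.55,\qquad\|\mathcal D^2\Psi\|\le\sqrt E\,\kappa=E/100.\tag{39}
$$

It remains to bound the part of $h\Psi$ outside the range of $\mathsf P$. We have

$$
(e^{it\mathcal D^2}-1)h\Psi=h\,(e^{it\mathcal D^2}-1)\Psi+(h(t)-h)\,e^{it\mathcal D^2}\Psi.
$$

For $0\le t\le4/E$, equations (37) and (39) bound the norm of this vector by $0.04\sqrt2+0.011<0.07$. On the subspace $\mathcal D^2>E$, the average of $e^{it\mathcal D^2}$ over this time interval has norm at most $1/2$. Averaging therefore gives $\|(1-\mathsf P)h\Psi\|\le0.14$.

Altogether,

$$
\|h\Psi\|\le\|\mathsf Ph_{\rm s}\Psi\|+\|h_{\rm f}\Psi\|+\|(1-\mathsf P)h\Psi\|\le0.73.
$$

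But the first estimate in (37) requires $\|h\Psi\|^2\ge0.99$. This contradiction proves (4), and with it (5).

## VI. Further considerations

- **The damping found in [1] is specific to single pulses.** With one pulse on each side, the two smeared fields commute and have a joint probability distribution. The channel on the qubits is then a mixture of local unitaries. By convexity, it cannot increase the optimal Bell-CHSH value of any initial state.

- **The ground state is not essential.** Precede (15) by one more pulse $e^{-i\sigma^x\Pi_{n+1}}$, and let $X_{n+1}$ in (16) be the new pointer. By (17), the initial qubit state is transferred to that pointer and the detector is reset to $|g\rangle$. Thus $2n+3$ pulses lead to (25) from any initial two-qubit state. For every state $(|gg\rangle+r|ee\rangle)/\sqrt{1+r^2}$ of [1] with $r<1$, a sufficiently long train increases the optimal Bell-CHSH value.

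- **A power law is the correct form of (4).** By (19) and (20), the effective operators of $\sigma^z$ and $\sigma^y$ are contractions built from $M=2L+2$ Weyl operators. As $\lambda\to1$, their distance from $2\sqrt2$ is $O(M^{-1}\log M)$. The optimal distance with $M$ terms therefore lies between two inverse powers of $M$. In particular, no other choice of coefficients or test functions can make a construction of the kind in [8] converge superpolynomially.

- **The pulses can be ordered in time.** By the time-slice property of the Klein-Gordon field, a test function with compact support in the wedge can be replaced, without changing $\varphi(f)$, by one supported in any sufficiently thin time slab near $t=0$. The new support is still compact and inside the wedge. The $N$ pulses can thus occupy consecutive slabs. If $\mu$ is constant during a pulse, $e^{-i\mu\otimes\varphi(f)}$ is the exact time-ordered evolution up to a phase, because $\mu^2=1$ and the field commutator is a number. For a gapped detector, holding the monopole constant is the $\delta$-coupling idealization of [1].

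- **Only the number of pulses is counted.** The protocol places no bound on their strength or energy, and does not keep the two supports a prescribed distance apart. The left inequality in (5) holds even with these freedoms, and whatever the number of Bob's pulses.

## VII. Conclusions

A scalar field degrades a Bell pair when each detector couples to it once, but it can supply one when the couplings are repeated. From the ground state, one pulse per detector gives no violation, while two pulses give values arbitrarily close to $3/\sqrt2$. A number of pulses of order $\log(1/\varepsilon)$ is both necessary and sufficient to come within $\varepsilon$ of Tsirelson's bound, without any postselection.

The necessity follows from a quantitative gap below $2\sqrt2$ that holds for all finite Weyl polynomials. The exact value of $S_2$, the optimal exponential rate in (5), and the corresponding problem at fixed energy and separation remain open.

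## References

[1] F. M. Guedes, M. S. Guimaraes, I. Roditi and S. P. Sorella, *Unruh-De Witt detectors, Bell-CHSH inequality and Tomita-Takesaki theory*, arXiv:2401.03313.

[2] P. Simidzija, R. H. Jonsson and E. Martín-Martínez, *General no-go theorem for entanglement extraction*, arXiv:1803.11214.

[3] J. Koga, G. Kimura and K. Maeda, *Quantum teleportation in vacuum using only Unruh-DeWitt detectors*, arXiv:1804.01183.

[4] B. Reznik, A. Retzker and J. Silman, *Violating Bell's inequalities in the vacuum*, arXiv:quant-ph/0310058.

[5] A. Matsumura and Y. Nambu, *Violation of Bell-CHSH inequalities through optimal local filters in the vacuum*, arXiv:1808.03896.

[6] S. J. Summers and R. Werner, J. Math. Phys. **28**, 2440 and 2448 (1987).

[7] L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming, *Relativistic quantum fields are universal entanglement embezzlers*, Phys. Rev. Lett. **133**, 261602 (2024).

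[8] J. G. A. Caribé, M. S. Guimaraes, I. Roditi and S. P. Sorella, *Finite Weyl polynomials and the approach to Tsirelson's bound in relativistic scalar quantum field theory*, arXiv:2608.20926.

[9] M. S. Guimaraes, I. Roditi and S. P. Sorella, *Majorana bilinears, compact modular seeds and the approach to the Tsirelson bound*, arXiv:2610.04729.

[10] M. S. Guimaraes, I. Roditi and S. P. Sorella, *A journey through the Bell-CHSH inequality in Quantum Field Theory*, arXiv:2612.32097.

[11] J.-P. Eckmann and K. Osterwalder, J. Funct. Anal. **13**, 1 (1973); M. A. Rieffel and A. Van Daele, Pacific J. Math. **69**, 187 (1977).

[12] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975).

[13] J. Hastrup, K. Park, J. B. Brask, R. Filip and U. L. Andersen, *Universal unitary transfer of continuous-variable quantum states into a few qubits*, arXiv:2106.12272.

[14] R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. **76**, 3228 (1996).

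[15] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[16] J. Vybíral, *A variant of Schur's product theorem and its applications*, Adv. Math. **368**, 107140 (2020).

[17] T. A. Loring and H. Schulz-Baldes, *The spectral localizer for even index pairings*, J. Noncommut. Geom. **14**, 1 (2020).
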